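\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Var}{\mathrm{Var}}
\def\argmax{\mathop{\mathrm{argmax}}}

\title{The $L_p$ error of the Grenander-type estimator in the Cox model:\\
all exponents and optimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit law of the $L_p$-error of the Grenander-type estimator of a
non-increasing baseline hazard in the Cox model, for all $p\ge1$. Durot and
Musta proved asymptotic normality for $p<5/2$, assuming that the hazard has a
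negative derivative which is H\"older of order $s>3/4$. We show that, after a
deterministic centering, normality holds for $1<p<5/2$ for every bounded
positive non-increasing hazard. For $p>5/2$, and again for every such hazard,
the limit is a sum of independent Poisson functionals attached to the end points
and to the discontinuities. At $p=5/2$, under a mild condition, Gaussian and
Poisson terms both appear. For $p<3$, the classical explicit centering is valid
throughout the H\"older class of order $s$ if and only if
$s>\min\{1/4,(3-p)/2\}$. As an application, a parametric baseline can be tested
without splitting the sample.
\end{abstract}

\section{Introduction}
Many studies of lifetimes record, for each of $n$ independent subjects, a
covariate vector $Z$, a follow-up time $T=\min(X,C)$ and an indicator
$\Delta=\1_{\{X\le C\}}$. Here $X$ is the time of the event of interest and $C$
is a censoring time. In the model of Cox \cite{Cox}, the hazard of $X$ given
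$Z=z$ is $\lambda_0(t)e^{\beta_0'z}$. The vector $\beta_0$ can be estimated at
the parametric rate with no knowledge of the baseline hazard $\lambda_0$, but
absolute risks depend on $\lambda_0$ as well.

If $\lambda_0$ is non-increasing, it can be estimated without a tuning parameter
by the slope $\hat\lambda_n$ of the least concave majorant of the Breslow
estimator. The pointwise behavior of this Grenander-type estimator is described
in \cite{LN}. Our subject is its global error
\[
\J_n=\int_0^1|\hat\lambda_n(t)-\lambda_0(t)|^p\,\dd t,\qquad p\ge1,
\]
on which goodness of fit tests can be based.

Asymptotic normality of such errors was proved in \cite{G85,GHL,KL} for
densities, in \cite{D02} for regression, and in \cite{D07} for a general class
of models. Durot and Musta \cite{DM} extended it to the Cox model, and theirs is
the work closest to ours. The theorems of \cite{D07,DM} require $p<5/2$ and a
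derivative that is bounded away from zero and H\"older of order $s>3/4$. Durot
\cite{D07} expressed the belief that $3/4$ can be lowered. For $p\ge5/2$,
Kulikov and Lopuha\"a \cite{KL} obtained normality in the density model after
trimming the ends of the interval. To our knowledge, no limit law for the
untrimmed error has been given in any of these models. Here we treat all $p\ge1$.
We also separate the fluctuations of $\J_n$, which need almost no regularity,
from its centering, for which we find the exact H\"older threshold.

Instead of inverting $\hat\lambda_n$ and using blocks, we couple the data with a
Poisson model and a white noise model, and apply the Clark--Ocone formula in the
latter. Several ingredients are known. Local error bounds from the min--max
formula are as in \cite{Zhang}. The derivative of isotonic regression is an
average over blocks \cite{MW}, and Gaussian calculus was applied to other
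shape-constrained statistics in \cite{HSS}. Perturbations of order $n^{-1/2}$
are removed by a symmetry argument that goes back to \cite{GHL,D07,DM}. Local
Poisson limits for the Grenander estimator appear in \cite{WS,BJPSW} at the
boundary and in \cite{AH} at a discontinuity.

Section~\ref{sec:not} lists the assumptions, Section~\ref{sec:main} states the
limit theorems, and Section~\ref{sec:test} applies them to testing. All proofs
are in Section~\ref{sec:proofs}.

\section{Notation and assumptions}\label{sec:not}
The observations $(T_i,\Delta_i,Z_i)$, $i\le n$, are i.i.d., and $X$ and $C$ are
independent given $Z$. Put
\[
\Pi_n(t)=\sum_{i=1}^n\Delta_i\1_{\{T_i\le t\}},\qquad
\Phi_n(t;\beta)=\frac1n\sum_{i=1}^n\1_{\{T_i\ge t\}}e^{\beta'Z_i},\qquad
\Phi(t)=\E\big[\1_{\{T\ge t\}}e^{\beta_0'Z}\big].
\]
Given an estimator $\hat\beta_n$, the Breslow estimator of
$\Lambda_0(t)=\int_0^t\lambda_0$ is
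\[
\Lambda_n(t)=\int_0^t\frac{\dd\Pi_n(u)}{n\Phi_n(u;\hat\beta_n)},\qquad t\in[0,1].
\]
We write $\Sl Y$ for the left derivative of the least concave majorant of a
function $Y$, so that $\hat\lambda_n=\Sl\Lambda_n$. The following conditions are
in force throughout.
\begin{itemize}
\item[(A1)] $\lambda_0$ is non-increasing on $[0,1]$, with
$\lambda_0(0)=\lambda_0(0+)<\infty$ and $\lambda_0(1)=\lambda_0(1-)>0$.
\item[(A2)] $\p(C\ge1)>0$, and
$\sup_{|\beta-\beta_0|\le\epsilon}\E[|Z|^2e^{2\beta'Z}]<\infty$ for some
$\epsilon>0$.
\item[(A3)] $\sqrt n(\hat\beta_n-\beta_0)=O_P(1)$.
\end{itemize}
Condition (A3) holds for the maximum partial likelihood estimator under the usual
conditions \cite{Tsiatis}. Positivity of $\lambda_0$ and the moment condition are
also used in \cite{DM}. We do not need the further moments or the smooth
censoring distribution assumed there; in particular $C$ may have atoms. The next
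condition is assumed only where stated.
\begin{itemize}
\item[(A4)] $\lambda_0$ is absolutely continuous and $\lambda_0'\in L_q[0,1]$ for
some $q>1$.
\end{itemize}
In general, $\lambda_0'$ denotes the almost everywhere derivative of $\lambda_0$,
and $\D$ is the set of its discontinuities in $(0,1)$. Let $\|f\|_{BV}$ be the
sum of $\sup|f|$ and the total variation of $f$ on $[0,1]$. The function
$v=\lambda_0/\Phi$ has bounded variation and is bounded away from zero.

We abbreviate $\Phi_n=\Phi_n(\cdot\,;\beta_0)$. The counting process $\Pi_n$ has
intensity $n\lambda_0\Phi_n$. Moreover
\begin{equation}\label{eq:Phi}
\sup|\Phi_n-\Phi|=O_P(n^{-1/2}),
\end{equation}
because the functions involved form a VC class with a square integrable envelope
\cite[Theorem 2.14.1]{VW}. Finally, let
\[
\delta_n=n^{-1}e^{\sqrt{\log n}},\qquad I_n=[\delta_n,1-\delta_n].
\]

\section{Main results}\label{sec:main}
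We begin with the approximation on which the Gaussian part of the theory rests.
For a standard Brownian motion $W$, define the white noise model
\[
\tilde\Lambda_n(t)=\Lambda_0(t)+n^{-1/2}\int_0^t\sqrt v\,\dd W,\qquad
\tilde\lambda_n=\Sl\tilde\Lambda_n .
\]

\begin{lemma}\label{le:embed}
On an extension of the probability space, $W$ can be chosen so that
\[
\Lambda_n(t)=\tilde\Lambda_n(t)+\int_0^tg_n(u)\,\dd u+R_n(t),
\]
where $\|g_n\|_{BV}=O_P(n^{-1/2})$ and, with probability tending to one,
\begin{equation}\label{eq:R}
|R_n(w)-R_n(u)|\le(\log n)^3\big(n^{-3/4}\sqrt{w-u}+n^{-1}\big)
\quad\text{for all }0\le u<w\le1 .
\end{equation}
\end{lemma}

Let $X(a)=\argmax_{u\in\R}\{W(u)-(u-a)^2\}$, with $W$ two-sided. The process
$X(a)-a$ is stationary, $X(0)$ has a symmetric density and finite moments, and
\[
k_p=\int_0^\infty\mathrm{cov}\big(|X(0)|^p,|X(a)-a|^p\big)\,\dd a
\]
is finite \cite{G89,KL,D07}. The constants of \cite{DM} are
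\[
m_p=\E|X(0)|^p\int_0^1|4v\lambda_0'|^{p/3}\,\dd t,\qquad
\sigma_p^2=8k_p\int_0^1|4v\lambda_0'|^{2(p-1)/3}\,v\,\dd t .
\]
We also need the deterministic sequence
\[
m_{p,n}=n^{p/3}\,\E\int_{I_n}|\tilde\lambda_n(t)-\lambda_0(t)|^p\,\dd t .
\]

The non-Gaussian terms are defined as follows. For $\tau\in\D\cup\{0,1\}$, let
$Y_\tau$ be independent processes with $Y_\tau(0)=0$, defined on $\R$ if
$\tau\in\D$, on $[0,\infty)$ if $\tau=0$, and on $(-\infty,0]$ if $\tau=1$. On
the half-line $\pm x>0$, the process $Y_\tau$ increases by jumps of size
$1/\Phi(\tau\pm)$, located at the points of a Poisson process of rate
$\lambda_0(\tau\pm)\Phi(\tau\pm)$. The two half-lines are independent. For $p>2$
put
\[
B_\tau=\sum_{\pm}\int_{\pm x>0}|\Sl Y_\tau(x)-\lambda_0(\tau\pm)|^p\,\dd x,
\]
where the integrals are restricted to the domain of $Y_\tau$. These variables are
finite (Lemma~\ref{le:poisson}).

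\begin{theo}\label{theo:main}
Assume (A1)--(A3).
\begin{enumerate}
\item[(i)] Let $1<p<5/2$, or let $p=1$ and $\lambda_0'<0$ almost everywhere. Then
$m_{p,n}\to m_p$ and
\[
n^{1/6}\big(n^{p/3}\J_n-m_{p,n}\big)\xrightarrow{d}N(0,\sigma_p^2).
\]
\item[(ii)] Let $p=5/2$ and assume (A4). Then $m_{p,n}\to m_p$ and
\[
n^{1/6}\big(n^{p/3}\J_n-m_{p,n}\big)\xrightarrow{d}G+B_0+B_1,
\]
where $G\sim N(0,\sigma_p^2)$ is independent of $(B_0,B_1)$.
\item[(iii)] Let $p>5/2$. There are constants $c_n$ such that
\[
n\J_n-c_n\xrightarrow{d}B_0+B_1+\sum_{\tau\in\D}(B_\tau-\E B_\tau),
\]
and the series converges in $L_2$. Under (A4) one can take
$c_n=n^{1-p/3}m_{p,n}$, which tends to $m_3$ if $p=3$ and to $0$ if $p>3$.
\end{enumerate}
\end{theo}

Thus, for $p\notin\{1,5/2\}$, the hazard may have jumps, flat parts and a
singular component. If $p>1$ and $\lambda_0'=0$ almost everywhere, the limit in
(i) is zero. Some condition is needed at $p=1$. Indeed, if $\lambda_0$ is
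constant, then $n^{1/6}m_{1,n}$ is bounded by \eqref{eq:point} below, so the
left-hand side in (i) is bounded below and has no nondegenerate normal limit. We
do not determine the limit for $p=1$ when $\lambda_0'$ vanishes on a set of
positive measure, nor for $p=5/2$ without (A4).

The boundary laws are explicit. By scaling,
$B_0=\lambda_0(0)^{p-1}B^+/\Phi(0+)$ and $B_1=\lambda_0(1)^{p-1}B^-/\Phi(1)$,
where the laws of $B^\pm$ depend only on $p$. For an integrable L\'evy process
$L$, the lengths and heights of the pieces of its convex minorant on $[0,\infty)$
can be realized as a Poisson process with intensity
$\1_{\{y/x<\E L_1\}}x^{-1}\p(L_x\in\dd y)\,\dd x$; see \cite{GM}. Applied to a
Poisson process and to its negative, this gives, for $z\ge0$,
\[
-\log\E e^{-zB^\pm}=\sum_{k=0}^\infty\int_{\{x>0:\ \pm(k-x)>0\}}
\big(1-e^{-z|k-x|^px^{1-p}}\big)\frac{x^{k-1}e^{-x}}{k!}\,\dd x .
\]
The term $k=1$ shows that $\E B^+=\infty$, so the limits in (ii) and (iii) are
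not Gaussian.

We now ask when $m_{p,n}$ can be replaced by $m_p$. For $1\le p<3$ let
\[
s_p=\min\Big\{\frac14,\frac{3-p}2\Big\},\qquad
\omega(h)^2=\sup_{0\le y\le h}\int_0^{1-y}\big(\lambda_0'(t+y)-\lambda_0'(t)\big)^2\,\dd t .
\]
By Theorem~\ref{theo:main}, the replacement is legitimate exactly when
$m_{p,n}-m_p=o(n^{-2s_p/3})$.

\begin{theo}\label{theo:center}
Let $1\le p<3$.
\begin{enumerate}
\item[(i)] Suppose that $\lambda_0$ is Lipschitz and that $\lambda_0'$ is bounded
above by a negative constant almost everywhere. Then
\[
m_{p,n}-m_p=O\big(\omega(n^{-1/3})^2\big)+o(n^{-2s_p/3}).
\]
Hence Theorem~\ref{theo:main} holds with $m_p$ in place of $m_{p,n}$ if
$\omega(h)=o(h^{s_p})$.
\item[(ii)] For every law of $(Z,C)$ satisfying (A2), there is a hazard
satisfying (A1), with $-3/2\le\lambda_0'\le-1/2$ and $\lambda_0'$ H\"older of
order $s_p$, for which
\[
\limsup_{n\to\infty}n^{2s_p/3}(m_{p,n}-m_p)>0 .
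\]
For this hazard, Theorem~\ref{theo:main} is false with $m_p$ in place of
$m_{p,n}$.
\end{enumerate}
\end{theo}

In particular, the conclusion of \cite[Theorem 3]{DM} holds for all $s>1/4$ and
fails at $s=1/4$. Part (i) also covers every $\lambda_0'$ of bounded variation,
since then $\omega(h)=O(h^{1/2})$. The gain comes from the fact that the first
order effect of the oscillations of $\lambda_0'$ cancels on integration.

\section{A goodness of fit test}\label{sec:test}
Theorem 4 of \cite{DM} compares $\hat\lambda_n$ with a parametric fit that is
independent of it. The simulations reported there suggest that independence is
unnecessary and that splitting the sample costs power. The next result removes
this requirement.

\begin{theo}\label{theo:plug}
Let $\lambda_n^\circ$ be any random function with
$\|\lambda_n^\circ-\lambda_0\|_{BV}=O_P(n^{-1/2})$. Theorems~\ref{theo:main}
and~\ref{theo:center} remain true, with the same centerings, if $\J_n$ is
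replaced by $\int_0^1|\hat\lambda_n-\lambda_n^\circ|^p\,\dd t$.
\end{theo}

Consider the null hypothesis $\lambda_0=f(\theta,\cdot)$, where $f$ is twice
continuously differentiable, $f>0$ and $\partial_tf<0$. Let $\hat\theta_n$ be a
$\sqrt n$-consistent estimator, which may use the whole sample. Define $\hat m_p$
and $\hat\sigma_p$ by substituting $f(\hat\theta_n,\cdot)$ for $\lambda_0$ and
$\Phi_n(\cdot\,;\hat\beta_n)$ for $\Phi$. Both have error $O_P(n^{-1/2})$, by
\eqref{eq:Phi} and \eqref{eq:beta} below. Hence, for $1\le p<5/2$, under the null
hypothesis,
\[
n^{1/6}\Big(n^{p/3}\int_0^1|\hat\lambda_n(t)-f(\hat\theta_n,t)|^p\,\dd t-\hat m_p\Big)
\xrightarrow{d}N(0,\sigma_p^2),
\]
and the test can be calibrated with $\hat\sigma_p$ and a normal quantile. The
proofs apply unchanged to any compact interval in place of $[0,1]$, as is needed
for the Weibull family.

\section{Auxiliary results and proofs}\label{sec:proofs}
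We write $N=n^{1/3}$, $\ell=\log n$ and $d(t)=\min(t,1-t)$. From now on $c$ and
$C$ are positive constants, and $\lesssim$ hides such a constant. The norm of
$L_k(\p)$ is $\|\cdot\|_k$, and $|G|$ is the Lebesgue measure of a set $G$. We
often use Bernstein's inequality \cite[Lemma 2.1]{vdG}: a martingale $M$ started
at zero, with jumps bounded by $K$ and $\langle M\rangle\le V$, satisfies
\[
\p(\sup|M|\ge x)\le2\exp\{-x^2/(2V+2Kx)\}.
\]
Besides the white noise model we use the Poisson model
\[
\Lambda_n^*(t)=\int_0^t\frac{\dd\Pi_n^*}{n\Phi},\qquad\lambda_n^*=\Sl\Lambda_n^*,
\]
where $\Pi_n^*$ is a Poisson process with intensity $n\lambda_0\Phi$.

\subsection{Slopes of concave majorants}
Let $Y$ be bounded and upper semicontinuous on a compact interval. Write
$Y[u,w]=(Y(w)-Y(u))/(w-u)$, and let $\Sl^rY(t)$ be the slope at $t$ computed from
the restriction of $Y$ to $[t-r,t+r]$. A \emph{contact point} is a point where
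$Y$ equals its least concave majorant. For continuous $Y$, a \emph{face} is an
interval between consecutive contact points, and $\rho(t)$ is the distance from
$t$ to the set of contact points. The min--max formula \cite{RWD} reads
\begin{equation}\label{eq:minmax}
\Sl Y(t)=\inf_{u<t}\sup_{w\ge t}Y[u,w]=\sup_{w\ge t}\inf_{u<t}Y[u,w].
\end{equation}
It also holds for the processes on unbounded intervals used below, whose
majorants are affine on no half-line.

\begin{lemma}\label{le:det}
Let $Y=\Lambda_0+M$ and $\Omega(x,r)=\sup_{|y-x|\ge r}|M[x,y]|$, with $\Omega=0$
if $x$ is outside the interval.
\begin{enumerate}
\item[(i)] $\lambda_0(t+r)-\Omega(t+r,r)\le\Sl Y(t)\le\lambda_0(t-r)+\Omega(t-r,r)$.
Each inequality is valid if the point $t\pm r$ in it belongs to the interval.
\item[(ii)] $|\Sl Y(t)-\Sl^{2r}Y(t)|\le2\Omega(t-r,r)+2\Omega(t+r,r)$.
\item[(iii)] If $\Sl Y(t-r)>\Sl Y(t)>\Sl Y(t+r)$, then $\Sl Y(t)=\Sl^rY(t)$, and
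the affine piece of the majorant at $t$ lies in $[t-r,t+r]$.
\item[(iv)] $\Sl(Y+R)(t)-\Sl Y(t)$ lies between the infimum and the supremum of
$R[u,w]$ over $u<t\le w$. If $Y$ is continuous, one may restrict to
$w-u\ge\rho(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $w=t+r$ or $u=t-r$ in \eqref{eq:minmax}.

For (ii), let $a=\Sl^{2r}Y(t)$ and $x=t+r$. If the interval ends before $t+2r$,
then $\Sl Y(t)\le a$. Otherwise (i) gives $a\ge\lambda_0(x)-\Omega(x,r)$. So for
$w>t+2r$ we have $Y[x,w]\le\lambda_0(x)+\Omega(x,r)\le a+2\Omega(x,r)$. Since
$Y[u,w]$ is a convex combination of $Y[u,x]$ and $Y[x,w]$, \eqref{eq:minmax}
gives $\Sl Y(t)\le a+2\Omega(x,r)$. The lower bound is symmetric.

In (iii) there are contact points in $[t-r,t)$ and in $[t,t+r)$. Between two
contact points, the majorant depends only on the path between them.

The first claim in (iv) is immediate from \eqref{eq:minmax}. For the second, let
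$[u_t,w_t]$ be the face containing $t$, and use
\begin{equation}\label{eq:sandwich}
\inf_{u<t}(Y+R)[u,w_t]\le\Sl(Y+R)(t)\le\sup_{w\ge t}(Y+R)[u_t,w]
\end{equation}
together with $Y[u_t,w]\le\Sl Y(t)\le Y[u,w_t]$.
\end{proof}

Apply Bernstein's inequality on the intervals $[x-2^jr,x+2^jr]$ and sum over
$j\ge1$. For $M=\Lambda_n^*-\Lambda_0$ and $r\ge1/n$, this gives
\begin{equation}\label{eq:Omega}
\|\Omega(x,r)\|_k\le C_k(nr)^{-1/2},\qquad k\ge1 .
\end{equation}
For $M=\tilde\Lambda_n-\Lambda_0$ the same bound holds for all $r>0$, with
$C_k\lesssim\sqrt k$. Hence, for $1/n\le r\le d(t)$,
\begin{equation}\label{eq:point}
\|\tilde\lambda_n(t)-\lambda_0(t)\|_k+\|\lambda_n^*(t)-\lambda_0(t)\|_k
\lesssim\lambda_0(t-r)-\lambda_0(t+r)+(nr)^{-1/2}.
\end{equation}
For $d(t)\ge1/n$, let $r_n(t)$ be the largest $r\in\{2^j/n:j\ge0\}$ such that
\begin{equation}\label{eq:rn}
r\le d(t)\quad\text{and}\quad\lambda_0(t-r)-\lambda_0(t+r)\le\lambda_0(0)(nr)^{-1/2}.
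\end{equation}
Put $\epsilon_n(t)=(nr_n(t))^{-1/2}$ there, and $\epsilon_n(t)=1$ elsewhere. Then
$n^{-1/2}\le\epsilon_n\le1$, and the left-hand side of \eqref{eq:point} is
$\lesssim\epsilon_n(t)$.

\begin{lemma}\label{le:eps}
We have $|\{\epsilon_n>y\}|\lesssim1/(ny^3)$. Consequently
$\int_0^1\epsilon_n^\kappa\lesssim n^{-\kappa/3}$ for $\kappa<3$, and
$\int_0^1\epsilon_n^\kappa\lesssim\ell/n$ for $\kappa\ge3$. Under (A4), the
functions $n\epsilon_n^3\1_{I_n}$ are uniformly integrable, and
\[
n\int_{I_n}\epsilon_n^\kappa\lesssim(n\delta_n)^{-(\kappa-3)/2},\qquad\kappa>3 .
\]
\end{lemma}
\begin{proof}
Let $y<1$ and take $r=2^j/n$ with $1\le nry^2<2$. If $\epsilon_n(t)>y$, then
\eqref{eq:rn} fails for this $r$. Since
$\int_{\{d\ge r\}}(\lambda_0(t-r)-\lambda_0(t+r))\,\dd t\le2r\lambda_0(0)$, it
fails on a set of measure at most $2r+2r\sqrt{nr}\lesssim1/(ny^3)$.

Under (A4), $\lambda_0$ is H\"older continuous. So \eqref{eq:rn} holds on $I_n$
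for some $r\ge\delta_n/2$, and $\sup_{I_n}\epsilon_n\lesssim(n\delta_n)^{-1/2}$.
With the first claim, this gives the last bound. Finally, \eqref{eq:rn} fails for
$2r_n(t)$, so $n\epsilon_n^3\lesssim H+n^{-1/2}d^{-3/2}$, where $H\in L_q$ is the
Hardy--Littlewood maximal function of $\lambda_0'$. The integral of the second
term over $I_n$ tends to zero.
\end{proof}

The next lemma uses only that $\lambda_0$ is non-increasing and that $v$ lies
between two positive constants. Like \eqref{eq:Omega}, it will also be applied on
other intervals with $n=1$.

\begin{lemma}\label{le:gauss}
Let $Y=\tilde\Lambda_n$.
\begin{enumerate}
\item[(i)] For $2\le k<Nd(t)$,
\[
\p\big(\Sl Y(t)=\Sl Y(t\pm\tfrac kN)\big)\lesssim
\exp\big\{-cN^2\big(\lambda_0(t\pm\tfrac1N)-\lambda_0(t\pm\tfrac{k-1}N)\big)^2\big\}.
\]
\item[(ii)] If $r\le d(t)$ and
$\lambda_0(t-r)-\lambda_0(t+r)\le C_0(nr)^{-1/2}$, then
$\E(r/\rho(t))^{3/4}\le C$, where $C$ depends only on $C_0$ and the bounds on
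$v$. In particular $\rho(t)>0$ almost surely, for each $t\in(0,1)$.
\item[(iii)] Almost surely, no affine majorant touches $Y$ at three points. For
each $t$, the law of $\Sl Y(t)$ has no atoms.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{le:det}(i) with $r=1/N$ and the Gaussian tails
in \eqref{eq:Omega}.

For (ii), rescale and subtract a linear function, so that $t=0$, $r=n=1$ and
$|\lambda_0|\le C_0$ on $[-1,1]$. Let $M=Y-\Lambda_0$, $y\le1/4$ and
$L=\log(1/y)$. Outside an event of probability $Ce^{-cL^2}$, we have
$|\Sl Y|\le C_0+L$ on $[-1/2,1/2]$, and the oscillation of $M$ on $[-y,y]$ is at
most $L\sqrt y$. Suppose in addition that $[-y,y]$ contains a contact point. Then
$Y$ lies below the supporting line at that point, so for both signs
\[
M(\pm(y+x))-M(\pm y)\le CL(\sqrt y+x)\quad\text{for all }0\le x\le1/2 .
\]
These two events are independent. The maximum over $[0,x_0]$ of a Brownian motion
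with drift $-a\le0$ has a density bounded by $2a+x_0^{-1/2}$. After a time
change, each event therefore has probability $\lesssim L^2\sqrt y$. Thus
$\p(\rho\le y)\lesssim y\log^4(1/y)$, which proves (ii).

For (iii), let $H$ be Lipschitz with $H(0)=0$. By the Cameron--Martin theorem and
Fubini's theorem, an event is null if it meets each line
$\{y+\theta H:\theta\in\R\}$ in at most one path. Taking $H(x)=x$ excludes atoms.
Next fix rationals $q_1<q_2$, and let $H$ be positive on $(q_1,q_2)$ and zero
elsewhere. Consider the paths with an affine majorant that touches to the left of
$q_1$, inside $(q_1,q_2)$, and to the right of $q_2$. That majorant is determined
by the path outside $(q_1,q_2)$, so it does not depend on $\theta$. At most one
$\theta$ makes the path touch it inside $(q_1,q_2)$ without crossing it.
\end{proof}

\subsection{Proof of Lemma \ref{le:embed}}
\textbf{Step 1. A Poisson process.} Keep a jump of $\Pi_n$ at time $t$ with
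probability $\min\{1,\Phi(t)/\Phi_n(t)\}$, using independent uniform variables.
Add new points at rate $n\lambda_0(\Phi-\Phi_n)_+$, using an independent Poisson
random measure. The resulting process $\Pi_n^*$ has the deterministic intensity
$n\lambda_0\Phi$, so it is a Poisson process by Watanabe's theorem \cite{Bre}.

Let $\chi(t)$ be the indicator that $|\Phi_n(t)-\Phi(t)|\le\ell n^{-1/2}$. It is
predictable, and $\p(\chi\equiv1)\to1$ by \eqref{eq:Phi}. Let $\Pi_n^{\ne}$ count
the jumps that belong to only one of $\Pi_n$ and $\Pi_n^*$ and occur while
$\chi=1$. Its intensity is $\lesssim\ell n^{1/2}$. The process
\[
U(t)=\int_0^t\chi\Big(\frac{\dd\Pi_n}{n\Phi_n}-\frac{\dd\Pi_n^*}{n\Phi}\Big)
\]
is a martingale, because both terms have compensator $\int\chi\lambda_0$. At the
jumps of $\Pi_n^{\ne}$ it moves by $O(1/n)$. At common jumps, which have
intensity $O(n)$, it moves by $O(\ell n^{-3/2})$. Hence
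$\dd\langle U\rangle\lesssim\ell n^{-3/2}\dd t$. Apply Bernstein's inequality on
each of the $O(n^2)$ intervals with end points in $n^{-1}\mathbb Z$. With
probability tending to one, we get
\[
|U(w)-U(u)|\lesssim\ell^2\big(n^{-3/4}\sqrt{w-u}+n^{-1}\big)\quad\text{for all }u<w .
\]

\textbf{Step 2. A Brownian motion.} A unit rate Poisson process $\Pi$ can be
coupled with a Brownian motion $B$ so that
$\sup_{x\le x_0}|\Pi(x)-x-B(x)|=O_P(\log x_0)$; see \cite{KMT} and
\cite[Section 7.5]{EK}. Apply this, after a deterministic time change, to the
increments of $\Pi_n^*$ on $\{d\ge\ell/n\}$. This defines the increments of $W$
there. Choose the remaining increments independently. Then
\begin{equation}\label{eq:indep}
W\text{ is independent of the restriction of }\Pi_n^*\text{ to }\{d<\ell/n\}.
\end{equation}
On $\{d<\ell/n\}$ the two processes below vary by $O_P(\ell)$, so
\[
\sup_t\Big|\Pi_n^*(t)-n\int_0^t\lambda_0\Phi-\sqrt n\int_0^t\sqrt{\lambda_0\Phi}\,\dd W\Big|=O_P(\ell).
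\]
Since $1/\Phi$ is monotone and bounded, integration by parts gives
$\sup|\Lambda_n^*-\tilde\Lambda_n|=O_P(\ell/n)$.

\textbf{Step 3. The effect of $\hat\beta_n$.} On a small cube centered at
$\beta_0$, $e^{\beta'z}$ is bounded by the sum of its values at the vertices. So
(A2), (A3) and the mean value theorem give
\begin{equation}\label{eq:beta}
\|\Phi_n(\cdot\,;\hat\beta_n)-\Phi_n\|_{BV}\le
\frac2n\sum_{i=1}^n\big|e^{\hat\beta_n'Z_i}-e^{\beta_0'Z_i}\big|=O_P(n^{-1/2}).
\end{equation}
Hence $\gamma_n=\Phi_n/\Phi_n(\cdot\,;\hat\beta_n)-1$ satisfies
$\|\gamma_n\|_{BV}=O_P(n^{-1/2})$. On $\{\chi\equiv1\}$ we have
$\dd\Lambda_n=(1+\gamma_n)\,\dd(\Lambda_n^*+U)$. The decomposition therefore
holds with $g_n=\gamma_n\lambda_0$ and
\[
R_n=U+(\Lambda_n^*-\tilde\Lambda_n)+\int_0^\cdot\gamma_n\,\dd(\Lambda_n^*+U-\Lambda_0).
\]
As $\sup|\Lambda_n^*+U-\Lambda_0|=O_P(n^{-1/2})$, integration by parts shows that
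the last term is uniformly $O_P(1/n)$. This proves \eqref{eq:R}.\qed

\medskip
We keep this coupling, and put $\bar\lambda_n=\Sl(\tilde\Lambda_n+R_n)$.

\begin{lemma}\label{le:event}
We have $\lambda_n^*(0+)=O_P(1)$. There are events $E_n$ with $\p(E_n)\to1$ on
which \eqref{eq:R} holds, $\|g_n\|_{BV}\le\ell n^{-1/2}$, and
\[
|\hat\lambda_n-\lambda_0|+|\lambda_n^*-\lambda_0|\lesssim\ell^3\epsilon_n\ \text{ on }(0,1),\qquad
|\tilde\lambda_n-\lambda_0|+|\bar\lambda_n-\lambda_0|\lesssim\ell^3\epsilon_n\ \text{ on }I_n .
\]
Moreover,
$\sup_t\E[\1_{E_n}|\hat\lambda_n(t)-\lambda_n^*(t)|]\lesssim\ell^3n^{-1/2}$.
\end{lemma}
\begin{proof}
For a unit rate Poisson process $\Pi$, we have
$\lambda_n^*(0+)=\sup_w\Lambda_n^*(w)/w\lesssim\sup_x\Pi(x)/x$, which is finite.
Let $V(t)$ be the minimum of $1$ and the supremum of
$\Pi_n^{\ne}([u,w])/(n(w-u))$ over the intervals $[u,w]$ containing $t$. Then
\[
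\E V(t)\le\sum_{0\le j\le1+\log_2n}2^{1-j}\,
\E\,\Pi_n^{\ne}\big([t-2^j/n,t+2^j/n]\big)\lesssim\ell^2n^{-1/2}.
\]
Let $\Lambda_n^\dagger=\int\dd\Pi_n/(n\Phi)$. If $\chi\equiv1$ and $V(t)<1$,
Lemma~\ref{le:det}(iv) gives
$|\Sl\Lambda_n^\dagger(t)-\lambda_n^*(t)|\lesssim V(t)$. By \eqref{eq:Phi},
\eqref{eq:beta} and \eqref{eq:minmax}, with probability tending to one,
$|\hat\lambda_n-\Sl\Lambda_n^\dagger|\le\ell n^{-1/2}\Sl\Lambda_n^\dagger$. The
same comparisons hold at $t=0+$, so $\hat\lambda_n(0+)=O_P(1)$. All these slopes
are nonnegative and non-increasing, so we may include in $E_n$ that they are at
most $\ell$. Then
$|\hat\lambda_n-\lambda_n^*|\lesssim\ell V+\ell^2n^{-1/2}$ on $E_n$. This gives
the last claim, and also the bounds where $d(t)<1/n$.

By the union bound of Step 1, we may also include in $E_n$ that the increments of
$\tilde\Lambda_n-\Lambda_0$ and $\Lambda_n^*-\Lambda_0$ over every interval of
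length $r\ge1/n$ are at most $\ell^3\sqrt{r/n}$. By \eqref{eq:R}, the increments
of $R_n$ and $\int g_n$ obey the same bound up to a constant. The remaining
claims follow from Lemma~\ref{le:det}(i) with $r=r_n(t)$.
\end{proof}

\subsection{The white noise model}
Let $\xi_n=N(\tilde\lambda_n-\lambda_0)$ and
$\tilde\J_n=\int_{I_n}|\xi_n|^p\,\dd t$, so that $m_{p,n}=\E\tilde\J_n$. Let
$\psi(x)=p\,\mathrm{sgn}(x)|x|^{p-1}$ and $A=\{t:\lambda_0'(t)<0\}$.

\begin{lemma}\label{le:wn}
\begin{enumerate}
\item[(i)] For all $p\ge1$,
$\Var(nN^{-p}\tilde\J_n)\lesssim n\int_{I_n}\epsilon_n^{2p-2}$.
\item[(ii)] $m_{p,n}\to m_p$ if $p<3$, and also for $p=3$ under (A4).
\item[(iii)] Under the assumptions of Theorem~\ref{theo:main}(i) or (ii),
$N^{1/2}(\tilde\J_n-m_{p,n})\xrightarrow{d}N(0,\sigma_p^2)$. Moreover
$\E\int_{I_n}\psi(\xi_n)^2=O(1)$, $\E\int_{I_n\setminus A}\psi(\xi_n)^2\to0$, and
\[
\sup_x\Big|\int_{I_n\cap[0,x]}\psi(\xi_n)\,\dd t\Big|=o_P(1).
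\]
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1. A martingale representation.} By Lemma~\ref{le:gauss}, almost
surely, almost every $t$ is interior to a face of $Y=\tilde\Lambda_n$ and has
$\xi_n(t)\ne0$. Let $\A$ be the operator that averages a function over each face.
It is an orthogonal projection of $L_2[0,1]$.

Let $H$ be Lipschitz and take $R=\theta H$ in \eqref{eq:sandwich}. At $\theta=0$
the two extrema are attained only at $u_t$ and $w_t$, by
Lemma~\ref{le:gauss}(iii). So both bounds equal
$\Sl Y(t)+\theta H[u_t,w_t]+o(\theta)$, that is,
\[
\partial_\theta\,\Sl(Y+\theta H)(t)\big|_{\theta=0}=\A H'(t).
\]
The difference quotients are bounded by $\sup|H'|$, by Lemma~\ref{le:det}(iv).

Let $(\F_t)$ be the filtration of $W$, and let $h$ be bounded and predictable.
By Girsanov's theorem,
\[
\E\Big[\tilde\J_n\Big(W+\theta\int_0^\cdot h\Big)
\exp\Big(-\theta\int h\,\dd W-\frac{\theta^2}2\int h^2\Big)\Big]=m_{p,n}.
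\]
We differentiate at $\theta=0$, as in \cite{Bismut}. Dominated convergence
applies by \eqref{eq:point}. With $D_n=\A(\psi(\xi_n)\1_{I_n})$, we obtain
$N^{1/2}\E[\tilde\J_n\int h\,\dd W]=\E\int D_nh\sqrt v\,\dd t$. It\^o's
representation theorem then yields the Clark--Ocone formula
\begin{equation}\label{eq:CO}
N^{1/2}(\tilde\J_n-m_{p,n})=\int_0^1\E[D_n(t)\mid\F_t]\sqrt{v(t)}\,\dd W(t).
\end{equation}
Since $\int D_n^2\le\int_{I_n}\psi(\xi_n)^2$ and
$\|\xi_n(t)\|_k\lesssim N\epsilon_n(t)$, part (i) follows.

\textbf{Step 2. Local limits.} Extend $W$ to $\R$ independently, add its past to
$\F_t$, and put $W^t(x)=N^{1/2}(W(t+x/N)-W(t))$. Fix $t\in(0,1)$ at which
$\lambda_0$ is differentiable and $v$ is continuous. Almost every $t$ is of this
kind. The difference between
\[
N^2\big\{\tilde\Lambda_n(t+x/N)-\tilde\Lambda_n(t)-\lambda_0(t)x/N\big\}
\quad\text{and}\quad\sqrt{v(t)}\,W^t(x)+\lambda_0'(t)x^2/2
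\]
tends to zero in probability, uniformly on compact sets.

For $t\in A$, let $\zeta_n(t)$ be the slope at $0$ of the majorant of the second
process. Let $\bar D_n(t)$ be the average of $x\mapsto\psi(\zeta_n(t)-\lambda_0'(t)x)$
over its face at $0$. These are functionals of $W^t$ that do not otherwise depend
on $n$. For both processes, the end points of the face at $0$ are tight, by
Lemmas~\ref{le:gauss}(i) and~\ref{le:det}(iii). On a compact interval, these end
points and the slope depend continuously on the path, at every path for which $0$
is not a contact point and there is no triple contact. Hence
\begin{equation}\label{eq:local}
\xi_n(t)-\zeta_n(t)\to0,\qquad D_n(t)-\bar D_n(t)\to0\qquad\text{in probability.}
\end{equation}
If $\lambda_0'(t)=0$, put $\zeta_n(t)=\bar D_n(t)=0$. Then $\xi_n(t)\to0$ in
probability, by \eqref{eq:point} with $r=K/N$ and $K$ large.

For the standard process $W(x)-x^2$, let $\xi(x)$ be the slope of the majorant
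plus $2x$. Let $D(x)$ be the average of $\psi(\xi)$ over the face at $x$, and let
$Z_0=\E[D(0)\mid\F_0]$. These variables have all moments, by
Lemma~\ref{le:gauss}(i). The switching relation
\begin{equation}\label{eq:switch}
X(a)\ge x\iff x-\xi(x)/2\le a
\end{equation}
and stationarity show that $\xi(0)\overset d=2X(0)$. By Brownian scaling, for
$t\in A$ and $\varkappa(t)=|4v(t)\lambda_0'(t)|^{1/3}/2$,
\begin{equation}\label{eq:scale}
\zeta_n(t)\overset d=\varkappa(t)\,\xi(0),\qquad
\E[\bar D_n(t)\mid\F_t]\overset d=\varkappa(t)^{p-1}Z_0 .
\end{equation}

\textbf{Step 3. Integration in $t$.} All moments of
$\xi_n(t)/(N\epsilon_n(t))$ are bounded, uniformly in $n$ and $t\in I_n$. By
Lemma~\ref{le:eps}, $|\xi_n|^\kappa\1_{I_n}$ is therefore uniformly integrable for
$\dd t\times\dd\p$ when $\kappa<3$, and when $\kappa=3$ under (A4). With Step 2,
this proves (ii).

Assume now the hypotheses of (iii), so that $2p-2\le3$. Put
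$f=\psi(\xi_n)\1_{I_n}$. Then $f^2$ is uniformly integrable, and so is $D_n^2$,
by Jensen's inequality. By Step 2, $f-\psi(\zeta_n)\to0$ in
$L_2(\dd t\times\dd\p)$. For $p=1$ we use here that $|A^c|=0$ and that $X(0)$ has
a density. In particular $\E\int_{A^c}f^2\to0$. Since $\A$ is a self-adjoint
averaging operator,
\[
\int_{A^c}D_n^2\le2\int_Af^2\,\A\1_{A^c}+2\int_{A^c}f^2 .
\]
Almost every $t\in A$ is a density point of $A$, and the face at $t$ shrinks to
$t$ in probability. So $\A\1_{A^c}(t)\to0$ in probability, and
$\E\int_{A^c}D_n^2\to0$. Together with \eqref{eq:local}, this shows that
$D_n-\bar D_n\to0$ in $L_2(\dd t\times\dd\p)$.

We use the following law of large numbers. If $G_t$ is a jointly measurable
family of functionals with $\int_0^1\E|G_t(W)|\,\dd t<\infty$, then
\[
\E\sup_x\Big|\int_0^x\big(G_t(W^t)-\E G_t(W)\big)\,\dd t\Big|\to0 .
\]
By approximation in $L_1$, it suffices to treat bounded $G_t$ that depend only on
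the path on some $[-K,K]$. The integrands at distance more than $2K/N$ are then
independent, so the variance is $O(K/N)$ for each $x$. The integral is Lipschitz
in $x$, which gives uniformity.

Apply this first to $\psi(\zeta_n(t))$, which is centered by symmetry. This gives
the last claim of (iii). Apply it next to $v(t)\,\E[\bar D_n(t)\mid\F_t]^2$, whose
mean is integrable because $\lambda_0'\in L_1$. By \eqref{eq:scale}, the
quadratic variation of the martingale in \eqref{eq:CO} converges in probability
to
\[
\sigma^2=2^{2-2p}\,\E Z_0^2\int_0^1|4v\lambda_0'|^{2(p-1)/3}\,v\,\dd t .
\]
By the Dambis--Dubins--Schwarz theorem, \eqref{eq:CO} converges in law to
$N(0,\sigma^2)$.

\textbf{Step 4. The constant.} It remains to show that $\E Z_0^2=2^{2p+1}k_p$.
Let $F_L=\int_0^L|\xi(x)|^p\,\dd x$. Step 1 applies to the standard process on
$\R$, with $h$ of compact support, and gives
\[
\Var F_L=\int_\R\E\Big[\E\big[\A(\psi(\xi)\1_{[0,L]})(x)\bigm|\F_x\big]^2\Big]\dd x .
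\]
The function $\A(\psi(\xi)\1_{[0,L]})$ equals $D\1_{[0,L]}$, except on the faces
that contain $0$ or $L$. Stationarity and Lemma~\ref{le:gauss}(i) give
$\Var F_L=L\,\E Z_0^2+O(1)$.

Let $\mathcal R$ be the set of $(x,a)$ with $x$ between $a$ and $X(a)$. By
\eqref{eq:switch}, up to a null set it is also the set with $a$ between $x$ and
$x-\xi(x)/2$. Integrating $2^pp|x-a|^{p-1}$ over $\mathcal R\cap\{0\le x\le L\}$
gives $F_L$. Integrating it over $\mathcal R\cap\{0\le a\le L\}$ gives
$2^p\int_0^L|X(a)-a|^p\,\dd a$. By monotonicity of $X$ and of $x-\xi(x)/2$, the
points of $\mathcal R$ with $x$ and $a$ on opposite sides of $0$ satisfy
$|x|+|a|\le|X(0)|+|\xi(0)|$. A similar bound holds at $L$. So the two integrals
differ by a variable bounded in $L_2$, and $\Var F_L/L\to2^{2p}\cdot2k_p$.
\end{proof}

\subsection{The Poisson model}
Let $B_\tau^K$ be defined as $B_\tau$, with the integration restricted to
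$|x|\le K$.

\begin{lemma}\label{le:poisson}
Let $p>2$.
\begin{enumerate}
\item[(i)] Each $B_\tau$ is finite, and $\E(B_\tau-B_\tau^K)\lesssim K^{1-p/2}$
for $K\ge2$. For $\tau\in\D$,
$\|B_\tau\|_2\lesssim(\lambda_0(\tau-)-\lambda_0(\tau+))^{p-2}$.
\item[(ii)] For fixed $K$, and jointly for finitely many $\tau$,
\[
n\int_{|t-\tau|\le K/n}|\lambda_n^*-\lambda_0|^p\,\dd t\xrightarrow{d}B_\tau^K .
\]
For $\tau\in\{0,1\}$ these variables are asymptotically independent of $W$.
\item[(iii)] If $p>5/2$, $\eta_0\le1/2$, and $G\subset\{\epsilon_n\le\eta_0\}$ is
deterministic, then
\[
\Var\Big(n\int_G|\lambda_n^*-\lambda_0|^p\,\dd t\Big)\lesssim\eta_0^{2p-5}\log^2(1/\eta_0).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Lemma~\ref{le:det} and \eqref{eq:Omega} apply to $Y_\tau$ with $n=1$. Taking
$r=|x|/2$ gives $\|\Sl Y_\tau(x)-\lambda_0(\tau\pm)\|_k\lesssim|x|^{-1/2}$ for
$\pm x\ge2$. The slope is almost surely bounded on bounded sets. If $\tau\in\D$,
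it lies between $\lambda_0(\tau+)$ and $\lambda_0(\tau-)$, by the law of large
numbers. Finally, $\int\min(y,|x|^{-1/2})^p\,\dd x\lesssim y^{p-2}$.

(ii) Let $Y_{n,\tau}(x)=n(\Lambda_n^*(\tau+x/n)-\Lambda_n^*(\tau))$. By
Lemma~\ref{le:det}(ii) and \eqref{eq:Omega}, replacing $\Sl$ by $\Sl^{K'}$ changes
the slopes of $Y_{n,\tau}$ and $Y_\tau$ at any point by $O(K'^{-1/2})$ in $L_1$.
All these slopes are $O_P(1)$, uniformly on $[-K,K]$, so the integrals change
little when $K'$ is large. On $[-K-K',K+K']$, the jump locations of $Y_{n,\tau}$
converge in total variation to those of $Y_\tau$, and the jump sizes converge
uniformly. By \eqref{eq:minmax}, the integrals formed with $\Sl^{K'}$ converge in
law. For large $n$ they depend on disjoint pieces of $\Pi_n^*$. For
$\tau\in\{0,1\}$ they are independent of $W$, by \eqref{eq:indep}. Let
$K'\to\infty$.

(iii) Suppose first that $\epsilon_n$ equals a constant $\eta$ on $G$. Then
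$r_n=r=1/(n\eta^2)$ there, and $|G|\lesssim1/(n\eta^3)$. Put
\[
V_j(t)=|\Sl^{2^jr}\Lambda_n^*(t)-\lambda_0(t)|^p\quad(j\ge0),\qquad V_{-1}=0 .
\]
By Lemma~\ref{le:det}(i),(ii) and \eqref{eq:Omega},
$\|V_j(t)-V_{j-1}(t)\|_2\lesssim\eta^p2^{-j/2}$. These differences are
independent at points more than $2^{j+1}r$ apart. So the standard deviation of
$n\int_G(V_j-V_{j-1})$ is
\[
\lesssim n\eta^p2^{-j/2}\big(|G|\min\{|G|,2^jr\}\big)^{1/2}
\lesssim\eta^{p-5/2}\min\{1,(2^j\eta)^{-1/2}\}.
\]
The sum over $j$ is $\lesssim\eta^{p-5/2}\log(1/\eta)$. For general $G$, sum this
bound over the values $\eta=2^{-i/2}\le\eta_0$ taken by $\epsilon_n$.
\end{proof}

\subsection{Proof of Theorems \ref{theo:main} and \ref{theo:plug}}
We work with $\J_n=\int_0^1|\hat\lambda_n-\lambda_n^\circ|^p$, which includes the
case $\lambda_n^\circ=\lambda_0$. Add to $E_n$ the condition
$\|\lambda_n^\circ-\lambda_0\|_{BV}\le\ell n^{-1/2}$. Let
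$a_n=\min\{n^{p/3+1/6},n\}$. In Steps 1--3 we assume the hypotheses of part (i)
if $p<5/2$, and (A4) if $p\ge5/2$. Write
\[
\hat\lambda_n-\lambda_n^\circ=(\tilde\lambda_n-\lambda_0)+(\bar\lambda_n-\tilde\lambda_n)+f_n,
\qquad f_n=\hat\lambda_n-\bar\lambda_n-(\lambda_n^\circ-\lambda_0).
\]
Lemma~\ref{le:det}(iv) gives $|\hat\lambda_n-\bar\lambda_n|\le\sup|g_n|$, so
$\sup|f_n|=O_P(n^{-1/2})$.

\textbf{Step 1. Removing $R_n$.} Let $t\in I_n$, and let $\rho$ refer to
$\tilde\Lambda_n$. On $E_n$, Lemma~\ref{le:det}(iv), \eqref{eq:R} and
Lemma~\ref{le:event} give
\[
|\bar\lambda_n-\tilde\lambda_n|\lesssim\ell^3\epsilon_n
\min\Big\{1,\ n^{-1/4}\Big(\frac{r_n}\rho\Big)^{1/2}+\epsilon_n\frac{r_n}\rho\Big\}
\le\ell^3\epsilon_n\Big\{n^{-1/4}\Big(\frac{r_n}\rho\Big)^{1/2}
+\Big(\epsilon_n\frac{r_n}\rho\Big)^{3/4}\Big\}.
\]
All three terms of the decomposition are $\lesssim\ell^3\epsilon_n$ on $E_n$. By
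Lemma~\ref{le:gauss}(ii),
\[
\E\,\1_{E_n}\int_{I_n}\Big||\hat\lambda_n-\lambda_n^\circ|^p-|\tilde\lambda_n-\lambda_0+f_n|^p\Big|
\lesssim\ell^{3p}\int_{I_n}\big(n^{-1/4}\epsilon_n^p+\epsilon_n^{p+3/4}\big).
\]
By Lemma~\ref{le:eps}, the last integral is $\lesssim n^{-p/3-1/4}+\ell/n$ if
$p<5/2$. If $p\ge5/2$, it is $\lesssim n^{-13/12}+n^{-1}(n\delta_n)^{-1/8}$. In
both cases the right-hand side is $o(1/a_n)$.

\textbf{Step 2. Removing $f_n$.} We show that
\begin{equation}\label{eq:interior}
a_n\int_{I_n}|\hat\lambda_n-\lambda_n^\circ|^p=a_nN^{-p}\tilde\J_n+o_P(1).
\end{equation}
If $p>5/2$, then on $E_n$ deleting $f_n$ changes the left-hand side by at most
\begin{equation}\label{eq:crude}
C\ell^{3p}n^{1/2}\int_0^1\epsilon_n^{p-1}.
\end{equation}
This tends to zero by Lemma~\ref{le:eps}, because $p-1>3/2$.

Let $p\le5/2$. On $E_n$ we have $|Nf_n|\le\eta_n=2\ell N^{-1/2}$. Since
$N^{1/2}\cdot Nf_n=\sqrt nf_n$,
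\[
N^{1/2}\int_{I_n}\big(|\xi_n+Nf_n|^p-|\xi_n|^p\big)=\int_{I_n}\sqrt nf_n\,\psi(\xi_n)
+O_P(1)\int_{I_n}\sup_{|y|\le\eta_n}|\psi(\xi_n+y)-\psi(\xi_n)| .
\]
For $p>1$, the last integrand is
$\lesssim\eta_n^{\min(p-1,1)}(1+|\xi_n|^{1/2})$. For $p=1$ it is at most
$2\cdot\1_{\{|\xi_n|\le\eta_n\}}$, whose mean tends to zero for almost every $t$
by \eqref{eq:local}. So the last term is $o_P(1)$.

Split $f_n=f_n^0+f_n^1$, where $f_n^0=g_n-(\lambda_n^\circ-\lambda_0)$ and
$f_n^1=\hat\lambda_n-\bar\lambda_n-g_n$. As
$\|\sqrt nf_n^0\|_{BV}=O_P(1)$, integration by parts and Lemma~\ref{le:wn}(iii)
give $\int_{I_n}\sqrt nf_n^0\psi(\xi_n)=o_P(1)$.

Next fix $t\in A$ and a small $\eta>0$. By Lemma~\ref{le:det}(i), with
probability tending to one both $\hat\lambda_n$ and $\bar\lambda_n$ take strictly
decreasing values at $t-\eta$, $t$, $t+\eta$. Parts (iii) and (iv) of that lemma
then bound $|f_n^1(t)|$ by the variation of $g_n$ on $[t-\eta,t+\eta]$. Since also
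$|f_n^1|\le2\sup|g_n|$, we get
\[
n\int_A(f_n^1)^2\le o_P(1)+C\eta\,n\|g_n\|_{BV}^2 .
\]
As $\eta$ is arbitrary, $n\int_A(f_n^1)^2=o_P(1)$. Apply the Cauchy--Schwarz
inequality separately on $A$ and on $A^c$, and use Lemma~\ref{le:wn}(iii). This
gives $\int_{I_n}\sqrt nf_n^1\psi(\xi_n)=o_P(1)$ and proves \eqref{eq:interior}.

\textbf{Step 3. The end points.} If $p<5/2$, then on $E_n$ the complement of
$I_n$ contributes at most $C\ell^{3p}a_n\delta_n\to0$ to $a_n\J_n$. Part (i) now
follows from \eqref{eq:interior} and Lemma~\ref{le:wn}.

Let $p\ge5/2$. By Lemma~\ref{le:event}, replacing $\hat\lambda_n-\lambda_n^\circ$
by $\lambda_n^*-\lambda_0$ outside $I_n$ changes $n\J_n$ by
$O_P(\ell^{3p}n^{1/2}\delta_n)=o_P(1)$. By \eqref{eq:point} with $r=t$,
\[
n\,\E\int_{K/n}^{\delta_n}|\lambda_n^*-\lambda_0|^p\lesssim
n\delta_n\big(\lambda_0(0)-\lambda_0(2\delta_n)\big)^p+K^{1-p/2}.
\]
The first term tends to zero, since $\lambda_0$ is H\"older continuous. The same
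holds near $1$. By Lemma~\ref{le:poisson}(i),(ii), the contribution of the
complement of $I_n$ to $n\J_n$ converges in law to $B_0+B_1$, and is
asymptotically independent of $W$. With \eqref{eq:interior} and
Lemma~\ref{le:wn}, this proves part (ii).

If $p>5/2$, then $\Var(nN^{-p}\tilde\J_n)\to0$ by Lemmas~\ref{le:wn}(i)
and~\ref{le:eps}. This proves part (iii) under (A4), with $c_n=nN^{-p}m_{p,n}$.
For $p=3$ we have $c_n\to m_3$ by Lemma~\ref{le:wn}(ii). For $p>3$ we have
$c_n\lesssim n\int_{I_n}\epsilon_n^p\to0$.

\textbf{Step 4. Part (iii) for a general hazard.} The series converges in $L_2$
by Lemma~\ref{le:poisson}(i), because $2p-4>1$ and the jumps of $\lambda_0$ are
summable. Let $B$ denote the asserted limit. By Lemma~\ref{le:event},
\[
\E\,\1_{E_n}\Big|n\J_n-n\int_0^1|\lambda_n^*-\lambda_0|^p\Big|
\]
is bounded by \eqref{eq:crude}, which tends to zero without (A4). So it suffices
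to treat $n\int_0^1|\lambda_n^*-\lambda_0|^p$.

For $i\ge2$ let $\eta_i=2^{-i/2}$. Let $\D_i$ be the finite set consisting of
$0$, $1$ and the discontinuities of size greater than $\lambda_0(0)\eta_i/2$.
Choose $K_i\ge2^i$ so large that
$\sum_{\tau\in\D_i}\E(B_\tau-B_\tau^{K_i})\le1/i$. Write
$n\int_0^1|\lambda_n^*-\lambda_0|^p=U_{n,i}+V_{n,i}$, where $U_{n,i}$ is the
contribution of the points within $K_i/n$ of $\D_i$. At all other points,
\eqref{eq:rn} holds with $r=2^i/n$ once $n$ is large, so $\epsilon_n\le\eta_i$
there. By Lemma~\ref{le:poisson},
\[
U_{n,i}\xrightarrow{d}U_i=\sum_{\tau\in\D_i}B_\tau^{K_i},\qquad
\limsup_{n\to\infty}\Var V_{n,i}\lesssim\eta_i^{2p-5}\log^2(1/\eta_i).
\]
With $b_i=\sum_{\tau\in\D_i\cap\D}\E B_\tau$, we have $U_i-b_i\to B$ in
probability as $i\to\infty$. If $i_n\to\infty$ slowly enough, the claim therefore
holds with $c_n=\E V_{n,i_n}+b_{i_n}$.\qed

\subsection{Proof of Theorem \ref{theo:center}}
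Fix $0<c_1<c_2$. For a measurable $b:\R\to[c_1,c_2]$, let $\p_b$ be the law of
\[
y(u)=W(u)-\int_0^u\!\!\int_0^wb(z)\,\dd z\,\dd w,\qquad u\in\R,
\]
and let $\Gamma(b)=\E_b|\Sl y(0)|^p$. For a constant $\kappa$, \eqref{eq:scale}
gives $\Gamma(\kappa)=\E|X(0)|^p(4\kappa)^{p/3}$.

\begin{lemma}\label{le:expand}
For constants $\kappa\in[c_1,c_2]$ there are even functions $K_\kappa$, with
$|K_\kappa(z)|\lesssim e^{-|z|}$ and
$|K_\kappa(z)-K_{\kappa'}(z)|\lesssim|\kappa-\kappa'|e^{-|z|}$, such that for all
$b$ as above,
\[
\Big|\Gamma(b)-\Gamma(\kappa)-\int K_\kappa(z)(b(z)-\kappa)\,\dd z\Big|
\lesssim\int e^{-|z|}Q(z)^2\,\dd z,\qquad Q(z)=\int_0^z(b-\kappa).
\]
The implied constants depend only on $p$, $c_1$ and $c_2$.
\end{lemma}
\begin{proof}
Let $G_1=|\Sl^1y(0)|^p$, and $G_k=|\Sl^ky(0)|^p-|\Sl^{k-1}y(0)|^p$ for $k\ge2$.
By Lemmas~\ref{le:det}(i),(iii) and~\ref{le:gauss}(i), uniformly in $b$,
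\[
(\E_bG_k^2)^{1/2}\lesssim e^{-ck^2},\qquad\Gamma(b)=\sum_k\E_bG_k .
\]
For $\theta\in[0,1]$, the function $b_\theta=\kappa+\theta(b-\kappa)$ again takes
values in $[c_1,c_2]$. Put $\phi_k(\theta)=\E_{b_\theta}G_k$. Since $G_k$ depends
only on the path on $[-k,k]$, the Cameron--Martin formula gives
\[
\phi_k'(0)=-\E_\kappa\Big[G_k\int_{-k}^kQ\,\dd W\Big],\qquad
\phi_k''(\theta)=\E_{b_\theta}\Big[G_k\Big\{\Big(\int_{-k}^kQ\,\dd W\Big)^2-\int_{-k}^kQ^2\Big\}\Big].
\]
Here $W$ is the driving Brownian motion under the measure in question. Thus
$|\phi_k''|\lesssim e^{-ck^2}\int_{-k}^kQ^2$, and summing over $k$ bounds the
Taylor remainder. By Fubini's theorem,
$\sum_k\phi_k'(0)=\int K_\kappa(b-\kappa)$ with
\[
K_\kappa(z)=-\sum_{k>|z|}\E_\kappa\big[G_k\{W(k\,\mathrm{sgn}\,z)-W(z)\}\big].
\]
The reflection $y(u)\mapsto y(-u)$ preserves $\p_\kappa$, and it preserves $G_k$
almost surely because $0$ is not a contact point. So $K_\kappa$ is even. Its bound
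follows from the Cauchy--Schwarz inequality. For $0<z<k$ we have
$W(k)-W(z)=y(k)-y(z)+\kappa(k^2-z^2)/2$. So the derivative in $\kappa$ of the
$k$th expectation is
\[
\E_\kappa\Big[G_k\Big\{\frac{k^2-z^2}2-(W(k)-W(z))\int_{-k}^ku\,\dd W(u)\Big\}\Big],
\]
which is $O(k^2e^{-ck^2})$. This gives the Lipschitz bound.
\end{proof}

\textbf{Step 1. Freezing the variance.} Let $\lambda_0$ be as in part (i). For
$x\in[0,N]$ put $b(x)=-\lambda_0'(x/N)$ and $\varsigma(x)=v(x/N)^{1/2}$. Extend
$b$ to $\R$ in any way that keeps it between two positive constants.

By \eqref{eq:point}, $\|\xi_n(t)\|_k\lesssim1+(Nd(t))^{-1/2}$ on $I_n$. So the set
$\{d\le2\ell/N\}$ contributes $O(\ell/N)$ to $m_{p,n}$, with an additional
$O(N^{p-3}(n\delta_n)^{1-p/2})$ if $p>2$. Both terms are $o(N^{-2s_p})$.

Fix $t=x/N$ with $d(t)>2\ell/N$. Let $o_t$ be the oscillation of $\sqrt v$ on
$[t-\ell/N,t+\ell/N]$. Replace $v$ by $v(t)$ on this interval, keeping the same
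$W$. This adds to $\tilde\Lambda_n$ a process $R$. By a time change and the
H\"older continuity of Brownian motion,
\[
|R(u)-R(t)|\le\Theta\,n^{-1/2}o_t(\ell/N)^{1/10}|u-t|^{2/5}\quad\text{for all }u,
\]
where all moments of $\Theta$ are bounded uniformly in $n$ and $t$. By
Lemma~\ref{le:det}(iv), $\xi_n(t)$ changes by at most
$2\Theta\,o_t\ell^{1/10}(N\rho(t))^{-3/5}$. By H\"older's inequality and
Lemma~\ref{le:gauss}(ii) with $r=1/N$, $\E|\xi_n(t)|^p$ changes by
$O(\ell o_t)$. After the change, Lemmas~\ref{le:gauss}(i) and~\ref{le:det}(iii)
show that this expectation equals
\[
\varsigma(x)^p\,\Gamma\big(b(x+\cdot)/\varsigma(x)\big)+O(e^{-c\ell^2}).
\]
Since $\sqrt v$ has bounded variation, $\int o_t\,\dd t\lesssim\ell/N$.

Now let $\kappa(x)$ be any measurable function with values between two positive
constants, and put
\[
L_x=\varsigma(x)^{p-1}K_{\kappa(x)/\varsigma(x)},\qquad
Q_x(z)=\int_0^z\big(b(x+u)-\kappa(x)\big)\,\dd u,
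\]
\[
m[\kappa]=\frac{\E|X(0)|^p}N\int_0^N(4\varsigma^2\kappa)^{p/3}\,\dd x .
\]
Note that $m[b]=m_p$. Lemma~\ref{le:expand} yields
\begin{multline}\label{eq:master}
m_{p,n}=m[\kappa]+\frac1N\int_0^N\!\!\int L_x(z)\big(b(x+z)-\kappa(x)\big)\,\dd z\,\dd x\\
+O\Big(\frac1N\int_0^N\!\!\int e^{-|z|}Q_x(z)^2\,\dd z\,\dd x\Big)+o(N^{-2s_p}).
\end{multline}

\textbf{Step 2. Part (i).} Extend $b$ by a constant and take $\kappa=b$. Since
$\omega$ is subadditive,
\begin{equation}\label{eq:mod}
\frac1N\int_\R\big(b(x+z)-b(x)\big)^2\,\dd x\lesssim(1+z^2)\big(\omega(1/N)^2+1/N\big).
\end{equation}
By the Cauchy--Schwarz inequality, the $O$-term in \eqref{eq:master} is therefore
$O(\omega(1/N)^2+1/N)$.

In the linear term, restricting to $x+z\in[0,N]$ costs $O(1/N)$. Substitute
$(x,z)\mapsto(x+z,-z)$ and average the two expressions. Since $L_x$ is even, the
term becomes
\[
\frac1{2N}\iint\big(L_x(z)-L_{x+z}(z)\big)\big(b(x+z)-b(x)\big)\,\dd x\,\dd z .
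\]
By Lemma~\ref{le:expand}, the integrand is
$\lesssim e^{-|z|}\{(b(x+z)-b(x))^2+|\varsigma(x+z)-\varsigma(x)|\}$. We use
\eqref{eq:mod} and the bounded variation of $\varsigma$. The linear term is then
also $O(\omega(1/N)^2+1/N)$, which proves (i).

\textbf{Step 3. Part (ii).} Let $s=s_p$. Choose integers $N_j$ with
$N_{j+1}\ge e^{N_j}$ and $\sum_jN_j^{-s}\le1/2$. For a constant $\vartheta\ge1$ to
be chosen, put
\[
\lambda_0(0)=3,\qquad\lambda_0'(t)=-1-\sum_jN_j^{-s}\cos(\vartheta N_jt).
\]
This derivative is H\"older of order $s$, because
$\sum_jN_j^{-s}\min(2,\vartheta N_jh)\lesssim h^s$. The functions $b$ and
$\varsigma$ are bounded above and away from zero uniformly in $\vartheta$. Below,
$c$ and $C$ do not depend on $\vartheta$, while the $O$- and $o$-terms may.

Take $n=N_j^3$ and $\alpha=N^{-s}$, and extend $b$ to $\R$ by the same series. Let
$\kappa(x)=1+\sum_{i<j}N_i^{-s}\cos(\vartheta N_ix/N)$. Then
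\[
b(x)=\kappa(x)+\alpha\cos(\vartheta x)+O(e^{-sN}),\qquad\sup|\kappa'|=O(\ell/N).
\]
Note that $\ell/N=o(\alpha^2)$. We have
$|Q_x(z)|\le2\alpha/\vartheta+O((1+z^2)\ell/N)$, so the $O$-term in
\eqref{eq:master} is at most $C\alpha^2/\vartheta^2+o(\alpha^2)$. The total
variation of $x\mapsto L_x(z)$ on $[0,N]$ is $O(\ell e^{-|z|})$. Integrating by
parts against $\cos(\vartheta(x+z))$ shows that the linear term is $O(\ell/N)$.
Hence
\[
m_{p,n}\ge m[\kappa]-C\alpha^2/\vartheta^2-o(\alpha^2).
\]
Since $p<3$, the function $u^{p/3}$ is strongly concave on $[1/2,3/2]$, so
\[
b^{p/3}\le\kappa^{p/3}+\tfrac p3\kappa^{p/3-1}(b-\kappa)-c(b-\kappa)^2 .
\]
Multiply by $\E|X(0)|^p(4\varsigma^2)^{p/3}$ and average over $[0,N]$. The linear
term is again $O(\ell/N)$, by integration by parts. We obtain
$m_p\le m[\kappa]-c\alpha^2+o(\alpha^2)$, and therefore
\[
m_{p,n}-m_p\ge\big(c-C/\vartheta^2-o(1)\big)\,n^{-2s_p/3}
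\qquad\text{along }n=N_j^3 .
\]
Taking $\vartheta$ large proves (ii).\qed

\end{document}
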